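\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cov}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\FK}{\mathcal{T}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short construction of the fundamental solution\\ for degenerate Kolmogorov equations with rough coefficients}
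\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucertini, Pagliarani and Pascucci proved existence, Gaussian bounds and intrinsic H\"older regularity for the fundamental solution of a degenerate Kolmogorov operator whose coefficients are H\"older continuous in space and measurable in time. We give a simpler proof. The coefficients are frozen along a path that follows the drift from the initial point for half of the time, and the drift into the pole for the other half. The fundamental solution and its first two derivatives are then the fixed point of a single contraction, and the Gaussian upper bounds say that this fixed point has finite norm. The same formula gives the H\"older estimates, including the endpoint exponent when it is less than one.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the two main theorems of Lucertini, Pagliarani and Pascucci \cite{LPP}. Given $d\le N$, $T_0>0$ and a constant $N\times N$ matrix $B$, those theorems concern the operator $\A+Y$, where
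\begin{equation}\label{eq:op}
\A=\frac12\sum_{i,j=1}^d a_{ij}(t,x)\p_{x_ix_j}+\sum_{i=1}^d a_i(t,x)\p_{x_i}+a(t,x),
\qquad Y=\p_t+\langle Bx,\nabla\rangle .
\end{equation}
We work on the strips $\St_T:=[0,T[\,\times\R^N$ with $0<T\le T_0$. If $d<N$, the diffusion acts on only some of the variables, and the drift $Y$ carries its smoothing effect to the others.

The model case is $\frac12\p_{x_1x_1}+x_1\p_{x_2}+\p_t$, which governs a Brownian motion together with its time integral. Versions with variable coefficients arise in kinetic theory and in the pricing of Asian options; see \cite{LPP} for references.

\subsection{Main assumptions}

The hypotheses are those of \cite{LPP}. We write $A=(a_{ij})_{i,j\le d}$ and $\mathbf a=(a_i)_{i\le d}$.

\begin{assumption}[\bf Coercivity on $\R^d$]\label{ass:1}
The matrix $A$ is symmetric and, for some $\mu\ge1$, we have $\mu^{-1}I_d\le A(t,x)\le\mu I_d$ for almost every $t$ and all $x$.
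\end{assumption}

\begin{assumption}[\bf H\"ormander condition]\label{ass:2}
The Lie algebra generated by $\p_{x_1},\dots,\p_{x_d}$ and $Y$ has rank $N+1$.
\end{assumption}

As in \cite{LPP}, we use the coordinates of \cite{LP}, in which Assumption \ref{ass:2} reads
\begin{equation}\label{eq:B}
B=\begin{pmatrix}
*&*&\cdots&*&*\\ B_1&*&\cdots&*&*\\ 0&B_2&\cdots&*&*\\ \vdots&\vdots&\ddots&\vdots&\vdots\\ 0&0&\cdots&B_q&*
\end{pmatrix}.
\end{equation}
Here $B_j$ is a $d_j\times d_{j-1}$ matrix of rank $d_j$, with $d_0=d$ and $d_0+\dots+d_q=N$. If the index $i$ lies in the block $j(i)\in\{0,\dots,q\}$, the anisotropic norm, the dilations and the homogeneous dimension are
\[
|x|_B:=\sum_{i=1}^N|x_i|^{\frac1{2j(i)+1}},\qquad
D_h:=\operatorname{diag}\big(h^{\frac12}I_{d_0},h^{\frac32}I_{d_1},\dots,h^{q+\frac12}I_{d_q}\big),\qquad
Q:=\sum_{j=0}^q(2j+1)d_j .
\]
Thus $|D_hx|_B=\sqrt h\,|x|_B$ and $\det D_h=h^{Q/2}$. We set
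\[
\|g\|_{C^\alpha_B}:=\sup_x|g(x)|+\sup_{x\ne z}\frac{|g(x)-g(z)|}{|x-z|_B^\alpha},
\]
and let $L^\infty([0,T];C_B^\alpha)$ be the space of Borel functions $f$ for which $\operatorname{ess\,sup}_{t\le T}\|f(t,\cdot)\|_{C_B^\alpha}$ is finite.

\begin{assumption}\label{ass:3}
For some $\alpha\in\,]0,1]$ and $M\ge1$, the coefficients $a_{ij},a_i,a$ have norm at most $M$ in $L^\infty([0,T_0];C_B^\alpha)$.
\end{assumption}

These assumptions are always in force. After changing the coefficients on a null set of times, we may suppose that the bounds hold for every $t$.

\subsection{Main results}

Fundamental solutions of operators like \eqref{eq:op} have been built by Levi's parametrix method since \cite{Weber}; see \cite{Pol94,DFP} for coefficients that are H\"older continuous in all variables. For coefficients that are measurable in time, the explicit case with no dependence on $x$ is studied in \cite{BP}, kinetic equations in \cite{PP,CMPZ}, and the general operator \eqref{eq:op} in \cite{LPP}. We recall the notions of solution used in \cite{LPP}, the first of which comes from \cite{PP}.

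\begin{definition}[\bf Strong Lie solution]\label{def:sol}
A continuous function $u$ solves $\A u+Yu=0$ on $\St_T$ if $\p_{x_i}u$ and $\p_{x_ix_j}u$, for $i,j\le d$, exist and belong to $L^1_{\rm loc}([0,T[;C_b(\R^N))$, and
\begin{equation}\label{eq:lie}
u(s,e^{(s-t)B}x)=u(t,x)-\int_t^s\A u(\rho,e^{(\rho-t)B}x)\,d\rho,\qquad t,s\in[0,T[,\ x\in\R^N .
\end{equation}
\end{definition}

\begin{definition}[\bf Fundamental solution]\label{def:fund}
A function $p(t,x;T,y)$, defined for $0\le t<T\le T_0$ and $x,y\in\R^N$, is a fundamental solution of $\A+Y$ if, for every $(T,y)$,
\begin{itemize}
\item[i)] $p(\cdot,\cdot;T,y)$ solves $\A u+Yu=0$ on $\St_T$;
\item[ii)] $\int_{\R^N}p(t,x;T,z)g(z)\,dz\to g(y)$ as $(t,x)\to(T,y)$ with $t<T$, for all $g\in C_b(\R^N)$.
\end{itemize}
\end{definition}

Let $J$ be the $N\times d$ matrix $(I_d\ \ 0)^*$, and let $\GG(\Sigma,\cdot)$ be the centred Gaussian density on $\R^N$ with covariance $\Sigma$. With $\Delta_d:=\sum_{i\le d}\p_{x_ix_i}$, the fundamental solution of $\frac\lambda2\Delta_d+Y$ is
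\[
\Gamma^\lambda(t,x;T,y):=\GG\big(\lambda\Cov(T-t),y-e^{(T-t)B}x\big),\qquad
\Cov(h):=\int_0^he^{\rho B}JJ^*e^{\rho B^*}d\rho .
\]
The first result is Theorem 1.8 of \cite{LPP}.

\begin{theorem}[\bf Existence and Gaussian bounds]\label{th:main}
The operator $\A+Y$ has a fundamental solution $p$ such that, for every $\eps>0$ and $i,j\le d$,
\begin{equation}\label{eq:upper}
p\le C\,\Gamma^{\mu+\eps},\qquad
|\p_{x_i}p|\le\frac{C}{\sqrt{T-t}}\,\Gamma^{\mu+\eps},\qquad
|\p_{x_ix_j}p|\le\frac{C}{T-t}\,\Gamma^{\mu+\eps},
\end{equation}
and
\begin{equation}\label{eq:lower}
p\ge\bar c\,\Gamma^{\bar\mu}.
\end{equation}
The inequalities hold at every $(t,x;T,y)$ with $0\le t<T\le T_0$. The positive constants $\bar c,\bar\mu$ depend only on $T_0,\mu,B,\alpha,M$, and $C$ depends in addition on $\eps$.
\end{theorem}

Regularity is measured along the vector fields of Assumption \ref{ass:2}. With suprema over $t,s\in[0,\tau]$, $x\in\R^N$ and $h\in\R$, put
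\[
\|f\|_{C^\beta_d}:=\sum_{i\le d}\sup\frac{|f(t,x+h\mathbf e_i)-f(t,x)|}{|h|^\beta},\qquad
\|f\|_{C^\beta_Y}:=\sup\frac{|f(s,e^{(s-t)B}x)-f(t,x)|}{|s-t|^{\beta/2}} .
\]
If $f(s,e^{(s-t)B}x)-f(t,x)=\int_t^sf_Y(\rho,e^{(\rho-t)B}x)\,d\rho$ for some function $f_Y$ and all $t,s,x$, the intrinsic semi-norm of \cite{LPP} is
\[
\|f\|_{C_B^{2,\beta}(\St_\tau)}:=\sum_{i\le d}\|\p_{x_i}f\|_{C_Y^{1+\beta}}
+\sum_{i,j\le d}\Big(\|\p_{x_ix_j}f\|_{C_Y^\beta}+\|\p_{x_ix_j}f\|_{C_d^\beta}\Big)
+\|f_Y\|_{L^\infty([0,\tau];C_B^\beta)} .
\]

\begin{theorem}[\bf Regularity of the fundamental solution]\label{th:reg}
Let $0<\beta\le\alpha$ and $\beta<1$. There is a constant $C$, depending only on $T_0,\mu,B,\alpha,\beta,M$, such that
\[
\|p(\cdot,\cdot;T,y)\|_{C_B^{2,\beta}(\St_\tau)}\le C\,(T-\tau)^{-\frac{Q+2+\beta}2},\qquad 0<\tau<T\le T_0,\ y\in\R^N .
\]
\end{theorem}

For $\beta<\alpha$ this is Theorem 1.9 of \cite{LPP}. The endpoint $\beta=\alpha<1$, which one expects from the Schauder estimates of \cite{CHM,BB,DY}, requires no additional work here.

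The proof in \cite{LPP} seeks $p$ as a parametrix plus the potential of an unknown density $\varphi$. Most of the effort comes after $\varphi$ has been found. One needs a H\"older estimate for $\varphi$, cancellation arguments for the derivatives of the potential up to intrinsic order four, a formula for its derivative along $Y$, and a commutator identity. We take as unknown the vector formed by $p$ and its derivatives of order at most two. With a suitable freezing path, this vector solves an integral equation whose integrals converge absolutely, and none of the four steps above is needed. Positivity and the Chapman--Kolmogorov identity come with the construction. We can therefore also include a proof of \eqref{eq:lower}, for which \cite{LPP} refers to other papers.

In exchange, we have to check that the components of the fixed point are the derivatives of its first component. We do this by approximation, using the textbook backward Kolmogorov equation for smooth coefficients and smooth data (Theorem \ref{th:FK}). That result involves neither ellipticity nor the H\"ormander condition, and none of its constants enters our estimates.

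\begin{remark}\label{rem:credit}
The argument draws on the following earlier work.
\begin{itemize}
\item[i)] Freezing only the space variable, along an integral curve of the drift, is done in \cite{Men,PP,LPP}. Differentiating Duhamel's formula before choosing the freezing point, and changing that point at an intermediate time, are devices of Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM}. Section \ref{sec:reg} adapts their way of proving H\"older estimates.
\item[ii)] The closest arguments are those of Menozzi, Pesce and Zhang \cite{MPZ} and of Chaudru de Raynal, Menozzi, Pesce and Zhang \cite{CMPZ}, for non-degenerate and kinetic equations respectively. They allow nonlinear unbounded drifts, which we do not treat. They bound the derivatives of the density, divided by a Gaussian-type weight, by combining forward and backward Duhamel formulas for mollified coefficients. This follows a separate proof of the two-sided bounds, based on a parametrix expansion, and is completed by a compactness argument. What we add is a single closed equation that defines $p$ and gives all of \eqref{eq:upper} at once, with no prior knowledge of a density.
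\item[iii)] The passage from a near-diagonal lower bound to \eqref{eq:lower} is the classical chaining argument (see \cite{FS,CM}), carried out along a controlled trajectory as in \cite{Pol97,DM}. The rescaling in the appendix goes back to \cite{LP}. The exponential weight in \eqref{eq:norm} is Bielecki's device for Volterra equations.
\end{itemize}
\end{remark}

Theorem \ref{th:main} is proved in Section \ref{sec:con} and Theorem \ref{th:reg} in Section \ref{sec:reg}. Appendix \ref{sec:app} proves the two lemmas on explicit Gaussian kernels that these sections use.

\begin{notation}
The letter $\nu$ denotes a multi-index in $\mathbb N_0^d$ with $|\nu|\le2$, and $\p^\nu$ acts on $x_1,\dots,x_d$. We write $\A=\sum_\nu c_\nu(t,x)\p^\nu$. The positive constants $C,c$ may change from line to line. They depend only on $T_0,\mu,B,\alpha,M$ and on the fixed parameters, such as $\eps$ or $\beta$, of the statement at hand.
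\end{notation}

\section{Parametrix construction along a broken path}\label{sec:con}

A \emph{path} is any Borel map $\gamma:[0,T_0]\to\R^N$. Freezing all the coefficients along $\gamma$ gives the operator $\A^\gamma:=\sum_\nu c_\nu(t,\gamma_t)\p^\nu$. Since no regularity in time is required, $\gamma$ is allowed to jump. The kernel associated with $\A^\gamma+Y$ is
\begin{equation}\label{eq:frozen}
\PP^\gamma(t,x;s,z):=e^{\int_t^sa(\rho,\gamma_\rho)d\rho}\;
\GG\Big(\Cov^\gamma(t,s),\ z-e^{(s-t)B}x-\int_t^se^{(s-\rho)B}J\mathbf a(\rho,\gamma_\rho)\,d\rho\Big),
\end{equation}
where $\Cov^\gamma(t,s):=\int_t^se^{(s-\rho)B}JA(\rho,\gamma_\rho)J^*e^{(s-\rho)B^*}d\rho$. The Gaussian factor is the density at time $s$ of the process
\begin{equation}\label{eq:Z}
dZ_s=\big(BZ_s+J\mathbf a(s,\gamma_s)\big)ds+JA^{1/2}(s,\gamma_s)\,dW_s,\qquad Z_t=x,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion.

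Fix a pole $(T,y)$. For a family $V=(V_\nu)_{|\nu|\le2}$ of functions on $\St_T$, put
\[
R^\gamma V(s,z):=\sum_\nu\big(c_\nu(s,z)-c_\nu(s,\gamma_s)\big)V_\nu(s,z).
\]
If $p$ exists and $U_\nu=\p^\nu p(\cdot,\cdot;T,y)$, then $R^\gamma U=(\A-\A^\gamma)p$. Duhamel's principle therefore suggests that, for every path,
\begin{equation}\label{eq:duh}
U_\nu(t,x)=\p^\nu\PP^\gamma(t,x;T,y)+\int_t^T\!\!\int_{\R^N}\p^\nu\PP^\gamma(t,x;s,z)\,R^\gamma U(s,z)\,dz\,ds .
\end{equation}
For $|\nu|=2$ there are two non-integrable singularities. The kernel contributes $(s-t)^{-1}$ near $(t,x)$, and $U$ contributes $(T-s)^{-1}$ near $(T,y)$. The factor $c_\nu(s,z)-c_\nu(s,\gamma_s)$ weakens both if $\gamma$ is the \emph{broken path}
\begin{equation}\label{eq:broken}
\gamma^{t,x}_s:=\begin{cases}e^{(s-t)B}x,& s<m,\\ e^{(s-T)B}y,& s\ge m,\end{cases}
\qquad m:=\frac{t+T}2 .
\end{equation}
Accordingly, we define
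\begin{equation}\label{eq:K}
\begin{aligned}
F_\nu(t,x)&:=\p^\nu\PP^\gamma(t,x;T,y)\Big|_{\gamma=\gamma^{t,x}},\\
(KV)_\nu(t,x)&:=\int_t^T\!\!\int_{\R^N}\p^\nu\PP^\gamma(t,x;s,z)\,R^\gamma V(s,z)\,dz\,ds\,\Big|_{\gamma=\gamma^{t,x}} .
\end{aligned}
\end{equation}
Derivatives are always taken with the path held fixed, and $\gamma^{t,x}$ is substituted afterwards. Equation \eqref{eq:duh} becomes $U=F+KU$, so our candidate is
\begin{equation}\label{eq:series}
U:=\sum_{j\ge0}K^jF,\qquad p(t,x;T,y):=U_0(t,x).
\end{equation}
We first prove that the series converges. We then show that $U_\nu=\p^\nu p$ and that $p$ is a fundamental solution.

\subsection{Convergence of the series}

Fix $\eps>0$ and set $\lambda:=\mu+\eps$ and $\lambda':=\mu+\eps/2$. For $t<s<T$ we write $\ell:=\min\{s-t,T-s\}$. The point of the next lemma is that the same $\lambda$ appears on both sides.

\begin{lemma}\label{lem:key}
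For $t<s<T$,
\[
\int_{\R^N}\Gamma^{\lambda'}(t,x;s,z)\,|z-\gamma^{t,x}_s|_B^\alpha\,\Gamma^\lambda(s,z;T,y)\,dz\le C\ell^{\alpha/2}\,\Gamma^\lambda(t,x;T,y).
\]
\end{lemma}

\begin{proof}
We have $\Cov(T-t)=e^{(T-s)B}\Cov(s-t)e^{(T-s)B^*}+\Cov(T-s)$. Since covariances add under convolution,
\begin{equation}\label{eq:conv}
\int_{\R^N}\Gamma^{\lambda_1}(t,x;s,z)\Gamma^{\lambda_2}(s,z;T,y)\,dz
=\GG\big(\lambda_1\Cov(T-t)+(\lambda_2-\lambda_1)\Cov(T-s),\,y-e^{(T-t)B}x\big).
\end{equation}
If $s<m$, we use \eqref{eq:absorb} to absorb $|z-\gamma_s^{t,x}|_B^\alpha$ in the first Gaussian, which becomes $C\ell^{\alpha/2}\Gamma^\lambda$. Then \eqref{eq:conv} with $\lambda_1=\lambda_2=\lambda$ gives the claim.

If $s\ge m$, then $\Cov(T-s)\le\zeta\Cov(T-t)$, with $\zeta<1$ as in Lemma \ref{lem:scale}. Let $\lambda_2:=\lambda'+(\lambda-\lambda')/\zeta>\lambda$. By \eqref{eq:absorb} we absorb the weight in the second Gaussian, which becomes $C\ell^{\alpha/2}\Gamma^{\lambda_2}$. With $\lambda_1=\lambda'$, the covariance in \eqref{eq:conv} lies between $\lambda'\Cov(T-t)$ and $\lambda\Cov(T-t)$. Hence \eqref{eq:conv} is at most $(\lambda/\lambda')^{N/2}\Gamma^\lambda(t,x;T,y)$.
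\end{proof}

For $\Lambda>0$, let $\mathcal X$ be the Banach space of continuous families $V=(V_\nu)$ on $\St_T$ with finite norm
\begin{equation}\label{eq:norm}
\|V\|:=\max_\nu\sup_{(t,x)\in\St_T}\frac{(T-t)^{|\nu|/2}\,|V_\nu(t,x)|}{e^{\Lambda(T-t)}\,\Gamma^\lambda(t,x;T,y)} .
\end{equation}

\begin{proposition}\label{prop:series}
There is $\Lambda$, depending only on $T_0,\mu,B,\alpha,M,\eps$, such that $K$ maps $\mathcal X$ to itself with norm at most $1/2$. The series \eqref{eq:series} converges in $\mathcal X$, its sum solves $U=F+KU$, and
\begin{align}
|U_\nu(t,x)|&\le C(T-t)^{-|\nu|/2}\,\Gamma^\lambda(t,x;T,y),\label{eq:U}\\
|U_0(t,x)-F_0(t,x)|&\le C(T-t)^{\alpha/2}\,\Gamma^\lambda(t,x;T,y).\label{eq:rem}
\end{align}
\end{proposition}

\begin{proof}
By Assumption \ref{ass:3}, for every path $\gamma$,
\begin{equation}\label{eq:R}
|R^\gamma V(s,z)|\le C\|V\|\,e^{\Lambda(T-s)}\,\frac{|z-\gamma_s|_B^\alpha}{T-s}\,\Gamma^\lambda(s,z;T,y).
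\end{equation}
Take $\gamma=\gamma^{t,x}$ and observe that
\[
\Big(\frac{T-t}{s-t}\Big)^{|\nu|/2}\frac1{T-s}\le\frac{T-t}{(s-t)(T-s)}\le\frac2\ell,
\qquad e^{\Lambda(T-s)}\le e^{-\Lambda\ell}e^{\Lambda(T-t)} .
\]
The kernel bound \eqref{eq:P} and Lemma \ref{lem:key} then give, with $C$ independent of $\Lambda$,
\begin{equation}\label{eq:inner}
\int_{\R^N}\big|\p^\nu\PP^\gamma(t,x;s,z)\,R^\gamma V(s,z)\big|\,dz
\le C\|V\|\;\ell^{\frac\alpha2-1}e^{-\Lambda\ell}\;\frac{e^{\Lambda(T-t)}\,\Gamma^\lambda(t,x;T,y)}{(T-t)^{|\nu|/2}} .
\end{equation}
Since $\int_t^T\ell^{\alpha/2-1}e^{-\Lambda\ell}ds\le C\Lambda^{-\alpha/2}$, we can fix $\Lambda$ so that $\|KV\|\le\frac12\|V\|$. Also $\|F\|\le C$ by \eqref{eq:P}.

To check continuity, let $(t_n,x_n)\to(t,x)$ in $\St_T$. The broken paths converge at every time other than $m$, so the kernels \eqref{eq:frozen} and their derivatives converge. Thus $F$ is continuous. For $s\in\,]t,T[\,\setminus\{m\}$ the inner integral in \eqref{eq:K} converges as well, because the kernels stay bounded and $V(s,\cdot)$ is integrable. By \eqref{eq:inner} these inner integrals are uniformly integrable in $s$, so $KV$ is continuous.

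The Neumann series therefore converges and $\|U\|\le C$, which is \eqref{eq:U}. Integrating \eqref{eq:inner} in $s$, with $V=U$ and $\nu=0$, gives \eqref{eq:rem}.
\end{proof}

The terms of \eqref{eq:series} do not involve $\eps$, so the same $U$ satisfies \eqref{eq:U} for every $\eps>0$. By Fubini's theorem each term, and hence $U$, is jointly Borel in $(t,x,T,y)$.

\subsection{Identification of the fundamental solution and Gaussian bounds}

We use the following classical result; see \cite[Chapter 2, \S\S8--9]{Kry}. It is proved by differentiating under the expectation, since the $x$-derivatives of the stochastic flow have moments bounded uniformly in $x$. We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives.

\begin{theorem}[\bf Backward Kolmogorov equation]\label{th:FK}
Suppose that $A^{1/2},\mathbf a,a\in C_b^\infty([0,T_0]\times\R^N)$. Let $X$ solve
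$dX_s=(BX_s+J\mathbf a(s,X_s))ds+JA^{1/2}(s,X_s)dW_s$ with $X_t=x$. For bounded Borel $g$ put
\[
\FK_{t,s}g(x):=\mathbb E\Big[e^{\int_t^sa(\rho,X_\rho)d\rho}g(X_s)\Big].
\]
Then $\FK_{t,s}\FK_{s,T}=\FK_{t,T}$ for $t\le s\le T$. If $g\in C_b^\infty(\R^N)$, then $u(t,x):=\FK_{t,s}g(x)$ is of class $C^{1,2}$ on $[0,s]\times\R^N$, has bounded $x$-derivatives of every order, and satisfies $\A u+Yu=0$.
\end{theorem}

We call $\A$ \emph{regular at $T$} if its coefficients are in $C_b^\infty$ and $\A=\frac12\Delta_d$ on some time interval $[T',T]$ with $T'<T$. By coercivity, $A^{1/2}$ is then in $C_b^\infty$ too. For such an operator the Dirac mass at the pole has become an explicit Gaussian by time $T'$, so only smooth data are needed.

\begin{lemma}\label{lem:regular}
Let $\A$ be regular at $T$. Then $U_\nu=\p^\nu p(\cdot,\cdot;T,y)$, the function $p(\cdot,\cdot;T,y)$ satisfies \eqref{eq:lie}, and \eqref{eq:duh} holds, as an iterated integral, for every path. Moreover,
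\begin{equation}\label{eq:mass}
p(t,x;T,y)\ge0,\qquad e^{-M(T-t)}\le\int_{\R^N}p(t,x;T,z)\,dz\le e^{M(T-t)} .
\end{equation}
If $\A$ is also regular at $s\in\,]t,T[$, then
\begin{equation}\label{eq:CK}
p(t,x;T,y)=\int_{\R^N}p(t,x;s,z)\,p(s,z;T,y)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
u(t,x):=\Gamma^1(t,x;T,y)\quad\text{for }t\ge T',\qquad
u(t,\cdot):=\FK_{t,T'}\big[\Gamma^1(T',\cdot;T,y)\big]\quad\text{for }t<T'.
\]
By Theorem \ref{th:FK}, $u$ is non-negative and satisfies \eqref{eq:lie}. As a function of $y$, it is the kernel of $\FK_{t,T}$; for $t<T'$ this follows from $\FK_{t,T}=\FK_{t,T'}\FK_{T',T}$ and Fubini's theorem.

Let $\gamma$ be any path and $f:=(\A-\A^\gamma)u$. For $t\ge T'$ we have $f=0$ and $u=\PP^\gamma(\cdot,\cdot;T,y)$. For $t<T'$, apply It\^o's formula on $[t,T']$ to $e^{\int_t^sa(\rho,\gamma_\rho)d\rho}u(s,Z_s)$, with $Z$ as in \eqref{eq:Z}. Using $(\A^\gamma+Y)u=-f$ and the Chapman--Kolmogorov identity for $\PP^\gamma$, we obtain
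\[
u(t,x)=\PP^\gamma(t,x;T,y)+\int_t^T\!\!\int_{\R^N}\PP^\gamma(t,x;s,z)f(s,z)\,dz\,ds .
\]
The inner integral equals $\int\PP^\gamma(t,0;s,z)f(s,z+e^{(s-t)B}x)\,dz$, and $f$ has bounded space derivatives of every order. We may therefore differentiate in $x$ under the time integral. This proves \eqref{eq:duh}, for every path, with $(\p^\nu u)_\nu$ in place of $U$.

Choosing $\gamma=\gamma^{t,x}$, we see that $V:=(\p^\nu u)_\nu-U$ solves $V=KV$. It vanishes for $t\ge T'$, and it is bounded by Theorem \ref{th:FK} and \eqref{eq:U}. Let $v(t):=\max_\nu\sup_x|V_\nu(t,x)|$. For $t<T'$ we claim that
\[
v(t)\le C'\int_t^{T'}(s-t)^{\frac\alpha2-1}v(s)\,ds,
\]
where $C'$ may depend on $T-T'$. For the times $s<m$ this follows from \eqref{eq:P} and \eqref{eq:absorb}. For the times $s\ge m$ it follows from \eqref{eq:P}, the boundedness of the coefficients and $s-t\ge(T-T')/2$. For large $\Lambda'$ the inequality shows that the finite number $\sup_te^{-\Lambda'(T-t)}v(t)$ is at most half of itself. Hence $V=0$.

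Thus $p=u$ is the kernel of $\FK_{t,T}$, and \eqref{eq:mass} follows from $|a|\le M$. For \eqref{eq:CK}, choose $T'>s$. Then $u(t,\cdot)=\FK_{t,s}u(s,\cdot)$, and $\FK_{t,s}$ has kernel $p(t,x;s,\cdot)$ by what we have just proved.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $0<s<T\le T_0$. There are operators $\A^n$, regular at $s$ and at $T$, that satisfy our assumptions with the same $\mu,\alpha,M$. They can be chosen so that, for every pole, the corresponding sums $U^n$ in \eqref{eq:series} converge pointwise to $U$.
\end{lemma}

\begin{proof}
Let $\bar c_\nu$ be the coefficients of $\frac12\Delta_d$, and put $c_\nu:=\bar c_\nu$ for $t\notin[0,T_0]$. Let $\varrho_n$ be a standard product mollifier in $(t,x)$. Let $\chi_n=\chi_n(t)\in[0,1]$ be smooth, equal to $0$ within distance $1/n$ of $\{s,T\}$ and to $1$ at distance at least $2/n$. The coefficients
\[
c^n_\nu:=\chi_n\,(\varrho_n*c_\nu)+(1-\chi_n)\,\bar c_\nu
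\]
define an operator that is regular at $s$ and $T$. The constants $\mu,\alpha,M$ are preserved by convexity. For almost every $t$ we have $c_\nu^n(t,x)\to c_\nu(t,x)$ for all $x$. Indeed, this holds for rational $x$ by Lebesgue's differentiation theorem, and the coefficients are equicontinuous in $x$.

The broken paths do not depend on $n$. By \eqref{eq:frozen}, the frozen kernels and their derivatives therefore converge pointwise. In particular $F_n\to F$, where $F_n,K_n$ denote the objects \eqref{eq:K} for $\A^n$. If $V_n\to V$ pointwise and $\sup_n\|V_n\|<\infty$, then $K_nV_n\to KV$ pointwise by dominated convergence, since the integrable majorant given by \eqref{eq:P} and \eqref{eq:R} does not depend on $n$. By induction $K_n^jF_n\to K^jF$ for each $j$. As $\|K_n^jF_n\|\le C2^{-j}$, the sums converge too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $p$ be given by \eqref{eq:series}.

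\smallskip
\emph{Step 1: the equation and the upper bounds.} By Lemma \ref{lem:regular}, the approximations of Lemma \ref{lem:approx} satisfy, for $|\nu|\le1$, $i\le d$, $h\in\R$ and $t,t'\in[0,T[$,
\begin{align*}
U^n_\nu(t,x+h\mathbf e_i)-U^n_\nu(t,x)&=\int_0^hU^n_{\nu+\mathbf e_i}(t,x+\theta\mathbf e_i)\,d\theta,\\
U_0^n(t',e^{(t'-t)B}x)-U^n_0(t,x)&=-\int_t^{t'}\sum_{|\nu'|\le2}(c^n_{\nu'}U^n_{\nu'})(\rho,e^{(\rho-t)B}x)\,d\rho,
\end{align*}
as well as \eqref{eq:mass} and \eqref{eq:CK}. The bound \eqref{eq:U} is uniform in $n$, so all these relations pass to the limit by dominated convergence.

Since $U$ is continuous, the first relation gives $U_\nu=\p^\nu p$ for $|\nu|\le2$. The second is then \eqref{eq:lie}, and \eqref{eq:U} is \eqref{eq:upper}. By continuity and Gaussian decay, $t\mapsto U_\nu(t,\cdot)$ is continuous from $[0,T[$ to $C_b(\R^N)$. This proves i) of Definition \ref{def:fund}. We have also obtained \eqref{eq:mass} and \eqref{eq:CK} for $\A$ itself, for all $t<s<T$.

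\smallskip
\emph{Step 2: the terminal condition.} For $g\in C_b(\R^N)$, \eqref{eq:upper} and \eqref{eq:mass} give
\[
\Big|\int_{\R^N}p(t,x;T,z)g(z)\,dz-g(y)\Big|
\le C\int_{\R^N}\Gamma^\lambda(t,x;T,z)\,|g(z)-g(y)|\,dz+\big(e^{M(T-t)}-1\big)|g(y)| .
\]
As $(t,x)\to(T,y)$, the mean of the Gaussian tends to $y$ and its covariance to $0$. The right-hand side therefore tends to $0$.

\smallskip
\emph{Step 3: the lower bound.} Take $\eps=1$, and write $h:=T-t$ and $w:=D_h^{-1}(y-e^{hB}x)$. By \eqref{eq:rem}, \eqref{eq:Gscaled} and \eqref{eq:Plow}, for every $R>0$ there are $h_R,c_R>0$ such that
\begin{equation}\label{eq:near}
p(t,x;T,y)\ge c_R\,h^{-Q/2}\qquad\text{whenever } h\le h_R\text{ and }|w|\le R .
\end{equation}
For general $h$ and $w$ we use the notation of Appendix \ref{sec:app} and join $x$ to $y$ by the curve
\[
\xi_s:=e^{(s-t)B}x+\int_t^se^{(s-\rho)B}J\psi(\rho)\,d\rho,\qquad
\psi(\rho):=h^{-1/2}L_h\big(\tfrac{T-\rho}h\big)^*\,\hC_h^{-1}w .
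\]
By \eqref{eq:scale} and Lemma \ref{lem:scale}, we have $\xi_T=y$ and $|\psi|\le Ch^{-1/2}|w|$. Let $n\ge|w|^2$ be a positive integer, $\delta:=h/n$ and $t_k:=t+k\delta$. Using \eqref{eq:scale} at scale $\delta$, we get
\[
\big|D_\delta^{-1}(\xi_{t_{k+1}}-e^{\delta B}\xi_{t_k})\big|\le C\sqrt\delta\,\sup|\psi|\le C|w|/\sqrt n\le C .
\]
The sets $\Omega_k:=\{z:|D_\delta^{-1}(z-\xi_{t_k})|\le1\}$ have volume $c\,\delta^{Q/2}$. Since $D_\delta^{-1}e^{\delta B}D_\delta$ is bounded, there is $R=R(B,T_0)$ such that
\[
|D_\delta^{-1}(z'-e^{\delta B}z)|\le R\qquad\text{for all }z\in\Omega_k,\ z'\in\Omega_{k+1}.
\]
Now choose $n:=\lceil|w|^2+T_0/h_R\rceil$, so that $\delta\le h_R$. Apply \eqref{eq:CK} at the times $t_1,\dots,t_{n-1}$. Since $p\ge0$, we may restrict the $k$-th integral to $\Omega_k$, and \eqref{eq:near} yields
\[
p(t,x;T,y)\ge\big(c_R\,\delta^{-Q/2}\big)^n\big(c\,\delta^{Q/2}\big)^{n-1}\ge e^{-Cn}h^{-Q/2}\ge c\,h^{-Q/2}e^{-C|w|^2}.
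\]
By \eqref{eq:Gscaled} and Lemma \ref{lem:scale}, this implies \eqref{eq:lower} for small enough $\bar\mu$ and $\bar c$.
\end{proof}

\section{Regularity of the fundamental solution}\label{sec:reg}

In this section $\eps=1$, and we omit the pole $(T,y)$ from the arguments of $p$. Increments in space and along $Y$ are treated together. For $r>0$, we call $(t',x')$ an \emph{$r$-shift of $(t,x)$ of order $\kappa$} in the two cases
\[
\kappa=1:\quad t'=t,\ \ |x'-x|_B=r;\qquad\qquad \kappa=2:\quad t'=t+r^2,\ \ x'=e^{r^2B}x .
\]

\begin{proposition}\label{prop:inc}
Let $(t',x')$ be an $r$-shift of $(t,x)\in\St_T$ of order $\kappa$, with $4r^2\le T-t$. If $0<\sigma<\kappa$ and $|\nu|+\sigma\le2+\alpha$, then
\begin{equation}\label{eq:inc}
|\p^\nu p(t',x')-\p^\nu p(t,x)|\le C\,r^\sigma\,(T-t)^{-\frac{Q+|\nu|+\sigma}2}.
\end{equation}
\end{proposition}

We first deduce the theorem from this estimate.

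\begin{proof}[Proof of Theorem \ref{th:reg}]
By \eqref{eq:U}, $|\p^\nu p(t,x)|\le C(T-\tau)^{-(Q+|\nu|)/2}$ for $t\le\tau$. Hence \eqref{eq:inc}, with $T-\tau$ in place of $T-t$, holds for all shifts with $t,t'\le\tau$. Indeed, Proposition \ref{prop:inc} applies if $4r^2\le T-t$, and otherwise $4r^2>T-\tau$ and the bound just stated suffices.

The choices $(|\nu|,\kappa,\sigma)=(1,2,1+\beta)$ and $(2,2,\beta)$ give the required bounds for $\|\p_{x_i}p\|_{C_Y^{1+\beta}}$ and $\|\p_{x_ix_j}p\|_{C_Y^\beta}$. The choice $\kappa=1$, $\sigma=\beta$ gives
\[
\|\p^\nu p(t,\cdot)\|_{C_B^\beta}\le C(T-\tau)^{-\frac{Q+2+\beta}2},\qquad t\le\tau,\ |\nu|\le2 .
\]
This controls $\|\p_{x_ix_j}p\|_{C^\beta_d}$. It also controls $p_Y=-\sum_\nu c_\nu\p^\nu p$, because $C_B^\beta$ is an algebra in which $C_B^\alpha$ embeds continuously.\footnote{For $\beta<\alpha$, interpolation with a larger exponent shows that $t\mapsto\p^\nu p(t,\cdot)$ is continuous in $C_B^\beta$. So $p_Y$ is measurable as a $C_B^\beta$-valued map whenever the coefficients are, which is the convention of \cite{LPP}.}
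\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inc}]
By Lemma \ref{lem:approx} we may assume that $\A$ is regular at $T$, so that \eqref{eq:duh} holds for every path. Put $H:=T-t$, $k:=|\nu|$, $\Theta:=H^{-(Q+k+\sigma)/2}$ and $t_1:=t+2r^2\le m$. Since $k+\sigma\le2+\alpha$,
\begin{equation}\label{eq:power}
h^{\frac{\alpha-k}2}\,H^{-1-\frac Q2}\le C\,\Theta\,h^{\frac\sigma2-1},\qquad 0<h\le H .
\end{equation}
Both $\Gamma^\lambda(t,x;T,y)$ and $\Gamma^\lambda(t',x';T,y)$ are at most $CH^{-Q/2}$.

We use \eqref{eq:duh} at $(t,x)$ with $\gamma:=\gamma^{t,x}$, and at $(t',x')$ with the path
\[
\gamma'_s:=e^{(s-t')B}x'\quad\text{for }s<t_1,\qquad \gamma'_s:=\gamma_s\quad\text{for }s\ge t_1 .
\]
We subtract the two formulas and split the time integrals at $t_1$ and $m$.

\smallskip
\emph{Times $s<t_1$.} We bound the two integrals separately. Here $T-s\ge H/2$ and $\gamma'_s=\gamma_s^{t',x'}$. By \eqref{eq:P}, \eqref{eq:R} and Lemma \ref{lem:key}, each inner integral is at most a constant times the left-hand side of \eqref{eq:power}, with $h=s-t$ or $h=s-t'$. These times contribute at most
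\[
C\Theta\int_0^{2r^2}h^{\frac\sigma2-1}dh\le C\Theta r^\sigma .
\]

\emph{Times $t_1\le s<m$.} From $t_1$ on we have $R^{\gamma'}U=R^\gamma U$, so only the kernels differ. By \eqref{eq:Pdiff}, \eqref{eq:R} and Lemma \ref{lem:key}, for all $s\in[t_1,T[$ the inner integrals differ by at most
\begin{equation}\label{eq:far}
C\Big(\frac r{\sqrt{s-t}}\Big)^{\kappa}\frac{\ell^{\alpha/2}}{(s-t)^{k/2}(T-s)}\,H^{-Q/2}.
\end{equation}
For $s<m$ we have $\ell=s-t$ and $T-s\ge H/2$. By \eqref{eq:power} and since $\sigma<\kappa$, these times contribute at most
\[
C\Theta\,r^\kappa\int_{2r^2}^\infty h^{\frac{\sigma-\kappa}2-1}dh\le C\Theta r^\sigma .
\]

\emph{Times $s\ge m$ and the leading terms.} Here $s-t\ge H/2$ and $\ell=T-s$. We use \eqref{eq:far} for the integrals and \eqref{eq:Pdiff}, with $s=T$, for the leading terms of \eqref{eq:duh}. As $r\le\sqrt H$, the total is at most
\[
C\Big(\frac r{\sqrt H}\Big)^\kappa H^{-\frac{Q+k}2}\Big(1+\int_m^T(T-s)^{\frac\alpha2-1}ds\Big)\le C\Theta r^\sigma .\qedhere
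\]
\end{proof}

\appendix
\section{Gaussian estimates}\label{sec:app}

We rescale each time interval to unit length. For $0<h\le T_0$ put
\[
B^{(h)}:=hD_h^{-1}BD_h,\qquad L_h(\theta):=e^{\theta B^{(h)}}J,\qquad \hC_h:=D_h^{-1}\Cov(h)D_h^{-1}.
\]
Since $\sqrt h\,D_h^{-1}J=J$, we have
\begin{equation}\label{eq:scale}
D_h^{-1}e^{\theta hB}D_h=e^{\theta B^{(h)}},\qquad
\sqrt h\,D_h^{-1}e^{\theta hB}J=L_h(\theta),\qquad
\hC_h=\int_0^1L_hL_h^*\,d\theta .
\end{equation}
Throughout the appendix $0\le t<s\le T_0$, $h=s-t$ and $w=D_h^{-1}(z-e^{hB}x)$. For every $\lambda>0$,
\begin{equation}\label{eq:Gscaled}
\Gamma^\lambda(t,x;s,z)=h^{-Q/2}\,\GG(\lambda\hC_h,w).
\end{equation}

\begin{lemma}\label{lem:scale}
Uniformly in $h\in\,]0,T_0]$, the matrix $B^{(h)}$ is bounded and
\[
\int_0^{1/2}L_hL_h^*\,d\theta\ge cI_N,\qquad cI_N\le\hC_h\le CI_N,\qquad \Cov(h/2)\le\zeta\,\Cov(h),
\]
for some $\zeta=\zeta(B,T_0)\in\,]0,1[$. Moreover, for $0<\lambda_1<\lambda_2$,
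\begin{equation}\label{eq:absorb}
\big(|z-e^{hB}x|_B^\alpha+|x-e^{-hB}z|_B^\alpha\big)\,\Gamma^{\lambda_1}(t,x;s,z)\le Ch^{\alpha/2}\,\Gamma^{\lambda_2}(t,x;s,z).
\end{equation}
\end{lemma}

\begin{proof}
The $(j,k)$ block of $B^{(h)}$ is $h^{1+k-j}$ times that of $B$, and the latter vanishes for $j>k+1$. So $B^{(h)}$ extends continuously to $h\in[0,T_0]$, and it always has the form \eqref{eq:B} with the same $B_1,\dots,B_q$.

Suppose that $v\ne0$ and that $v^*L_h(\theta)=0$ on an interval. By analyticity, $v^*(B^{(h)})^kJ=0$ for all $k$. If $v_k$ is the first non-zero block of $v$, this reads $v_k^*B_k\cdots B_1=0$. That is impossible, because $B_k\cdots B_1$ (the identity if $k=0$) is surjective. Hence $\int_0^{1/2}L_hL_h^*\,d\theta$ and $\int_{1/2}^1L_hL_h^*\,d\theta$ are positive definite. By compactness of $[0,T_0]$, both lie between $cI_N$ and $CI_N$. This gives the bounds on $\hC_h$, and also
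\[
D_h^{-1}\Cov(h/2)D_h^{-1}=\int_0^{1/2}L_hL_h^*\,d\theta\le\hC_h-cI_N\le\zeta\,\hC_h .
\]

Finally, $z-e^{hB}x=D_hw$ and $e^{-hB}z-x=D_he^{-B^{(h)}}w$. Both vectors have anisotropic norm at most $C\sqrt h\,(1+|w|)$, so \eqref{eq:absorb} follows from \eqref{eq:Gscaled}.
\end{proof}

\begin{lemma}\label{lem:frozen}
Let $\lambda'>\mu$ and $R>0$. For every path $\gamma$,
\begin{align}
|\p^\nu\PP^\gamma(t,x;s,z)|&\le Ch^{-|\nu|/2}\,\Gamma^{\lambda'}(t,x;s,z),\label{eq:P}\\
\PP^\gamma(t,x;s,z)&\ge c(R)\,h^{-Q/2}\qquad\text{if }|w|\le R.\label{eq:Plow}
\end{align}
If $(t',x')$ is an $r$-shift of $(t,x)$ of order $\kappa$ with $2r^2\le h$, and the path $\gamma'$ agrees with $\gamma$ on $[t+2r^2,s]$, then
\begin{equation}\label{eq:Pdiff}
\big|\p^\nu\PP^{\gamma'}(t',x';s,z)-\p^\nu\PP^\gamma(t,x;s,z)\big|
\le C\Big(\frac r{\sqrt h}\Big)^\kappa h^{-|\nu|/2}\,\Gamma^{\lambda'}(t,x;s,z).
\end{equation}
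\end{lemma}

\begin{proof}
Consider parameters $\omega=(\eta,b,L,\Sigma)$, where $\eta\in\R$, $b\in\R^N$, $L$ is an $N\times d$ matrix and $\Sigma$ is positive definite. Let
\[
\Psi_\nu(\omega,w):=e^\eta\,\p_\xi^\nu\,\GG(\Sigma,w-b-L\xi)\big|_{\xi=0}.
\]
By \eqref{eq:frozen} and \eqref{eq:scale},
\[
\p^\nu\PP^{\gamma'}(t',x';s,z)=h^{-\frac{Q+|\nu|}2}\,\Psi_\nu(\omega',w),
\]
where, writing $\theta_\rho:=(s-\rho)/h$, the components of $\omega'$ are
\begin{align*}
\eta'&=\int_{t'}^sa(\rho,\gamma'_\rho)\,d\rho,
& b'&=D_h^{-1}\big(e^{(s-t')B}x'-e^{hB}x\big)+\frac1{\sqrt h}\int_{t'}^sL_h(\theta_\rho)\,\mathbf a(\rho,\gamma'_\rho)\,d\rho,\\
L'&=L_h(\theta_{t'}),
& \Sigma'&=\frac1h\int_{t'}^sL_h(\theta_\rho)A(\rho,\gamma'_\rho)L_h(\theta_\rho)^*\,d\rho .
\end{align*}
The same formulas without primes give the parameter $\omega$ of $\p^\nu\PP^\gamma(t,x;s,z)$.

The integrals in $\omega$ and $\omega'$ differ only through the times in $[t,t+2r^2]$, and $L_h$ is bounded and Lipschitz on $[0,1]$, uniformly in $h$. So $\omega'-\omega$ is $O(r^2/h)$, apart from the first term of $b'$. That term vanishes if $\kappa=2$. If $\kappa=1$, it equals $e^{B^{(h)}}v$ with $v=D_h^{-1}(x'-x)$, and $|v|\le|v|_B=r/\sqrt h$ because $|v|_B\le1$. In both cases
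\begin{equation}\label{eq:omega}
|\omega'-\omega|\le C\,(r/\sqrt h)^\kappa .
\end{equation}

Since $s-t'\ge h/2$, Lemma \ref{lem:scale} and Assumption \ref{ass:1} show that $\omega$ and $\omega'$ belong to the convex set
\[
\big\{\,|\eta|+|b|+|L|\le C,\quad cI_N\le\Sigma\le\mu\hC_h\,\big\}.
\]
On this set $\Psi_0\ge c(R)$ for $|w|\le R$, which is \eqref{eq:Plow}. Also, $\Psi_\nu$ and the components of $\nabla_\omega\Psi_\nu$ are polynomials in $w$, of bounded degree and with bounded coefficients, multiplied by
\[
\exp\Big(-\tfrac12\big\langle\Sigma^{-1}(w-b),w-b\big\rangle\Big)
\le\exp\Big(-\tfrac1{2\mu}\big\langle\hC_h^{-1}w,w\big\rangle+C|w|\Big).
\]
As $\lambda'>\mu$, it follows that $|\Psi_\nu|+|\nabla_\omega\Psi_\nu|\le C\,\GG(\lambda'\hC_h,w)$ on the set. By \eqref{eq:Gscaled}, the bound on $\Psi_\nu$ is \eqref{eq:P}. The bound on the gradient, the mean value theorem and \eqref{eq:omega} give \eqref{eq:Pdiff}.
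\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BB} S.~Biagi and M.~Bramanti, \emph{Schauder estimates for Kolmogorov--Fokker--Planck operators with coefficients measurable in time and H\"older continuous in space}, arXiv:2205.10270.

\bibitem{BP} M.~Bramanti and S.~Polidoro, \emph{Fundamental solutions for Kolmogorov--Fokker--Planck operators with time-depending measurable coefficients}, Math. Eng. 2 (2020); arXiv:2002.12042.

\bibitem{CHM} P.-E.~Chaudru de Raynal, I.~Honor\'e and S.~Menozzi, \emph{Sharp Schauder estimates for some degenerate Kolmogorov equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021); arXiv:1810.12227.

\bibitem{CMPZ} P.-E.~Chaudru de Raynal, S.~Menozzi, A.~Pesce and X.~Zhang, \emph{Heat kernel and gradient estimates for kinetic SDEs with low regularity coefficients}, Bull. Sci. Math. 183 (2023); arXiv:2203.11515.

\bibitem{CM} M.~Choulli and G.~Metafune, \emph{Two-sided Gaussian bounds for fundamental solutions of non-divergence form parabolic operators with H\"older continuous coefficients}, arXiv:1908.11054.

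\bibitem{DM} F.~Delarue and S.~Menozzi, \emph{Density estimates for a random noise propagating through a chain of differential equations}, J. Funct. Anal. 259 (2010), 1577--1630.

\bibitem{DFP} M.~Di Francesco and A.~Pascucci, \emph{On a class of degenerate parabolic equations of Kolmogorov type}, Appl. Math. Res. Express (2005), 77--116.

\bibitem{DY} H.~Dong and T.~Yastrzhembskiy, \emph{Global Schauder estimates for kinetic Kolmogorov--Fokker--Planck equations}, arXiv:2209.00769.

\bibitem{FS} E.~B.~Fabes and D.~W.~Stroock, \emph{A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash}, Arch. Rational Mech. Anal. 96 (1986), 327--338.

\bibitem{Kry} N.~V.~Krylov, \emph{Controlled Diffusion Processes}, Springer, New York, 1980.

\bibitem{LP} E.~Lanconelli and S.~Polidoro, \emph{On a class of hypoelliptic evolution operators}, Rend. Sem. Mat. Univ. Politec. Torino 52 (1994), 29--63.

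\bibitem{LPP} G.~Lucertini, S.~Pagliarani and A.~Pascucci, \emph{Optimal regularity for degenerate Kolmogorov equations with rough coefficients}, arXiv:2204.14158. Published as \emph{Optimal regularity for degenerate Kolmogorov equations in non-divergence form with rough-in-time coefficients}, J. Evol. Equ. 23 (2023). Theorem numbers refer to the arXiv version.

\bibitem{Men} S.~Menozzi, \emph{Parametrix techniques and martingale problems for some degenerate Kolmogorov equations}, Electron. Commun. Probab. 16 (2011), 234--250.

\bibitem{MPZ} S.~Menozzi, A.~Pesce and X.~Zhang, \emph{Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift}, J. Differential Equations 272 (2021); arXiv:2006.07158.

\bibitem{PP} A.~Pascucci and A.~Pesce, \emph{On stochastic Langevin and Fokker--Planck equations: the two-dimensional case}, J. Differential Equations 310 (2022), 443--483.

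\bibitem{Pol94} S.~Polidoro, \emph{On a class of ultraparabolic operators of Kolmogorov--Fokker--Planck type}, Matematiche (Catania) 49 (1994), 53--105.

\bibitem{Pol97} S.~Polidoro, \emph{A global lower bound for the fundamental solution of Kolmogorov--Fokker--Planck equations}, Arch. Rational Mech. Anal. 137 (1997), 321--340.

\bibitem{Weber} M.~Weber, \emph{The fundamental solution of a degenerate partial differential equation of parabolic type}, Trans. Amer. Math. Soc. 71 (1951), 24--37.

\end{thebibliography}

\end{document}
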